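\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\FI}{\mathsf{FI}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\SG}{\mathfrak S}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
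\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\core}{core}

\title{On the spectrum of $\FI$-tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a thick subcategory theorem for finitely generated $\FI$-modules over the integers. Our first result says that the support varieties of the symmetric group representations in an $\FI$-module stabilize. Our main result classifies the thick tensor ideals in the derived category of $\FI$-tails. The prime ideals are indexed by possibly infinite families of finite additive subgroups of a field.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$\FI$-module} $M$ is a functor from finite sets and injections to abelian groups. It contains a sequence of integral representations $M_n$ of the symmetric groups $\SG_n$.

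Suppose that $M$ is finitely generated. Over $\Q$, Church--Ellenberg--Farb \cite{CEF15} showed that the irreducible multiplicities of $M_n$ stabilize. In characteristic $p$, Nagpal \cite{Nag15} proved that each $H^i(\SG_n,M_n)$ is eventually periodic in $n$, and Harman \cite{Har15} found a periodicity in the representations themselves. Over $\Z$, Patzt--Wiltshire-Gordon \cite{PW19} determined the abelian groups $M_n$ for large $n$, and identified the abelian category of \emph{tails} of $\FI$-modules with a category of modules.

We classify integral tails up to cones, summands and tensor products. The classifying invariant is the support variety
\[ \supp M_n\subseteq \V_n=\Spec^h H^*(\SG_n,\Z), \]
a closed set of homogeneous primes. It depends on all cohomological degrees at once, and its dimension typically grows with $n$. We need some language to say how such sets can stabilize.

\begin{defn}
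A \emph{constellation} is a family of finite additive subgroups of a field $K$, called its \emph{members}. Repetitions and zero subgroups are allowed. A \emph{subconstellation} is a subfamily, and the \emph{size} $|F|$ of a constellation $F$ is the sum of the orders of its members.
\end{defn}

A constellation of size $n$ determines a point of $\V_n$, and every point arises this way; see Section~\ref{sec:points}. Put $\V=\bigsqcup_n\V_n$. For $S\subseteq\V$, we write $F\in S$ if the point of $F$ lies in $S$.

\begin{defn}\label{def:stable}
Fix $N\ge1$. An order $q$ is \emph{heavy} in a constellation $F$ if the members of order $q$ have total size greater than $N$. An \emph{$N$-sample} of $F$ is a subconstellation that has no heavy order and contains every member of $F$ whose order is not heavy in $F$.

A closed subset $S\subseteq\V$ is \emph{$N$-stable} if, for every finite constellation $F$,
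\[ F\in S\iff \text{some $N$-sample of $F$ lies in $S$}. \]
It is \emph{stable} if it is $N$-stable for some $N$.
\end{defn}

Samples have size at most $N^2$, so a stable set is determined by its intersections with finitely many $\V_n$.

\begin{athm}\label{thm:A}
If $M$ is a finitely generated $\FI$-module, then there is a stable set $S$ with $\supp M_n=S\cap\V_n$ for all large $n$.
\end{athm}

Recall that the complexity of a modular representation is the polynomial rate of growth of its minimal projective resolution.

\begin{cor}\label{cor:cx}
Let $M$ be a finitely generated $\FI$-module over $\F_p$ that is not eventually zero, and let $d(n)$ be the complexity of $M_n$. Then $d(n)-n/p$ is eventually periodic, with period dividing $p$ if $p$ is odd and dividing $4$ if $p=2$.
\end{cor}

In contrast with \cite{Nag15,Har15}, this bound on the period does not depend on $M$.

\subsection{The derived category of $\FI$-tails}

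Let $\D$ be the bounded derived category of finitely generated $\FI$-modules, with the derived pointwise tensor product. The \emph{derived category of tails} is the Verdier quotient
\[ \T=\frac{\D}{\{\text{complexes $X$ with $X_n\simeq0$ for large $n$}\}}. \]
By an \emph{ideal} we mean a thick tensor ideal, and $\gen X$ is the ideal generated by $X$.

Every object of $\T$ has a canonical representative $X\in\D$ that is built from induced modules, namely its derived saturation; see Theorem~\ref{thm:sat}. We use this representative to define the \emph{support of a tail}:
\[ \supp X=\bigsqcup_{n\ge0}\supp X_n\subseteq\V. \]

\begin{athm}\label{thm:B}
Let $X,Y\in\T$.
\begin{enumerate}
\item We have $Y\in\gen X$ if and only if $\supp Y\subseteq\supp X$.
\item The supports of objects of $\T$ are exactly the stable subsets of $\V$.
\end{enumerate}
\end{athm}

Thus the finitely generated ideals of $\T$ are in bijection with the stable sets. Arbitrary ideals correspond to order ideals in the lattice of stable sets that are closed under finite unions, and every ideal is radical. We also obtain a criterion for $\FI$-modules themselves.

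\begin{cor}\label{cor:FI}
Let $X,Y\in\D$. Then $Y\in\gen X$ if and only if $\supp Y_n\subseteq\supp X_n$ for all $n$ and the support of the tail of $Y$ is contained in that of the tail of $X$.
\end{cor}

\subsection{The prime ideals}

An infinite constellation $\Omega$ still has finite samples. If $S$ is $N$-stable, we write $\Omega\in S$ when some $N$-sample of $\Omega$ lies in $S$. By Lemma~\ref{lem:large}, this does not depend on $N$.

\begin{athm}\label{thm:C}
The prime ideals of $\T$ are exactly the subcategories
\[ \mathcal P_\Omega=\{X\in\T\mid \Omega\notin\supp X\}, \]
where $\Omega$ is a finite or infinite constellation. We have $\mathcal P_\Omega=\mathcal P_{\Omega'}$ if and only if every finite subconstellation of either one specializes, in $\V$, to a subconstellation of the other. The sets $\{\mathcal P_\Omega\mid\Omega\in S\}$, for $S$ stable, form a basis of closed sets of the Balmer spectrum.
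\end{athm}

\subsection{Examples}

\begin{ex}
In characteristic zero, a constellation is a number of copies of the zero subgroup. A stable set meets this copy of $\N$ in an empty or cofinite set, and the characteristic zero part of the spectrum is $\N\cup\{\infty\}$.
\end{ex}

\begin{ex}
Let $X$ be the tail of the Specht lattices $S^{(n-1,1)}=\ker(\Z^n\to\Z)$. By Lemma~\ref{lem:mackey}, its support consists of the constellations in which the number of zero members is not $1$. The $\FI$-module spanned by ordered pairs of distinct points is supported where there are at least two zero members, so its tail lies in $\gen X$. The module spanned by unordered pairs is supported where there is a subconstellation of size $2$. Its tail does not lie in $\gen X$, as the constellation $(0,\F_2)$ shows.
\end{ex}

\subsection{Earlier work and the method of proof}

For a single finite group, ideals were classified by Benson--Carlson--Rickard \cite{BCR97} over a field and by Lau \cite{Lau23} over $\Z$. The spectrum of prime ideals is due to Balmer \cite{Bal05}. In representation stability, Barrero--Barthel--Pol--Strickland--Williamson \cite{BBPSW25} computed the spectra of $\mathsf{VI}$-modules and of several categories of global representations, and Xu \cite{Xu26} classified the localizing ideals of derived $\FI$-modules. Both papers work over a field of characteristic zero, where the representations of each automorphism group are semisimple. Ganapathy \cite[\S1.2.2]{Gan26} raises the problem of extending \cite{BBPSW25} to positive characteristic. We solve the corresponding problem for $\FI$, over $\Z$.

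There are two difficulties. First, tails are rarely dualizable, so the usual arguments for rigid categories do not apply. Second, the induced modules from which a tail is built can cancel at a point of $\V$. Section~\ref{sec:top} shows that cancellation stops once enough members are adjoined to a constellation, and that this happens inside the ideal generated by the tail. Section~\ref{sec:ideals} deduces Theorems~\ref{thm:A} and~\ref{thm:B}(1). Section~\ref{sec:spectrum} constructs tails with prescribed support.

\section{Notation and background on supports}

\textbf{Algebraic notation.} The coefficient ring $k$ is $\Z$, $\Q$ or $\F_p$. Tensor products are derived. For a finite group $G$, let $\D(G)$ be the bounded derived category of finitely generated $kG$-modules. Every $W\in\D(G)$ has a dual $W^\vee$. We count $1$ as a power of every prime.

\textbf{Group notation.} The letter $E$ denotes an elementary abelian $p$-group if $k=\F_p$, and the trivial group otherwise. A \emph{layout} $C$ is a finite disjoint union of such groups. Their product $E_C$ acts on $C$ by translation.

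\subsection{Supports for finite groups}

The support of $W\in\D(G)$ is the support of $\Hom^*(W,W)$ in $\Spec^hH^*(G,k)$. We say that $W$ is \emph{nonzero at} the points of its support and \emph{vanishes at} the others.

\begin{thm}[{\cite{Qui71,BCR97,Lau23}}]\label{thm:finite}
Let $G$ be a finite group.
\begin{enumerate}
\item The supports of objects are the closed sets. Tensor products correspond to intersections, and $W'\in\gen W$ if and only if $\supp W'\subseteq\supp W$.
\item Restriction along a homomorphism and extension of scalars replace a support by its preimage. Induction from a subgroup replaces it by its image.
\item The spectra over $\Q$ and $\F_p$ are the fibers of the spectrum over $\Z$. Every point over $\F_p$ comes from an elementary abelian $p$-subgroup.
\end{enumerate}
\end{thm}

When $k$ is a field, the object $k$ generates $\D(E)$ as a thick subcategory, and $\supp W$ is the support of $H^*(E,W)$. The ind-completion of $\D(E)$ is then the derived category of the dg algebra $\RHom_E(k,k)$.

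\begin{thm}[{\cite{BIK08,BIK11}}]\label{thm:BIK}
Let $k$ be a field. Support extends to all dg modules over $\RHom_E(k,k)$. A module lies in the localizing subcategory generated by a family of modules if and only if its support lies in the union of their supports. A module with finitely generated cohomology has the same support as its cohomology. A nonzero module with $\mathfrak p$-local and $\mathfrak p$-torsion cohomology has support $\{\mathfrak p\}$.
\end{thm}

\subsection{Induced objects, shifts and layers}

We regard $W\in\D(G\times\SG_a)$ as a functor on $a$-element sets and bijections, and set
\[ M(W)(B)=\bigoplus_{A\subseteq B,\ |A|=a}W(A). \]
The functor $W\mapsto M(W)$ is left adjoint to $X\mapsto X_a$. An \emph{induced object} is a finite sum of objects $M(W)$, and those with $a=0$ are \emph{constant}. Let $\K(G)$ be the thick subcategory generated by the induced objects in the derived category of $\FI$-modules over $kG$. It is closed under tensor products, since
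\begin{equation}\label{eq:tensor}
M(W)\otimes M(W')=\bigoplus_nM(W''_n),\qquad W''_n=\bigoplus_{A\cup A'=[n]}W(A)\otimes W'(A').
\end{equation}
The support of $X\in\K(G)$ is the disjoint union of the supports of the objects $X_n\in\D(G\times\SG_n)$. We write $\K$ for $\K(1)$ with $k=\Z$.

\begin{thm}[{\cite{Nag15}, \cite[Theorems 2.2 and 2.5]{NSS18}}]\label{thm:sat}
Every object of $\D$ maps to an object of $\K$ with a cone that is eventually zero. There are no nonzero maps from eventually zero objects to objects of $\K$. Consequently $\K\to\T$ is an equivalence of tensor triangulated categories.
\end{thm}

From now on we identify $\T$ with $\K$. The following standard constructions are computed termwise on complexes of induced modules, such as projective resolutions. For a finite set $A$, put
\[ \Sigma^AX=X(A\sqcup-),\qquad \Delta^AX=\Sigma^AX\Big/\sum_{B\subsetneq A}\Sigma^BX. \]
These carry an action of any group acting on $A$. They commute with one another, and $\Delta^A\Delta^B=\Delta^{A\sqcup B}$. The object $\Sigma^AX$ has an equivariant filtration with quotients
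\begin{equation}\label{eq:shift}
\bigoplus_{B\subseteq A,\ |B|=j}\Delta^BX,\qquad 0\le j\le|A|.
\end{equation}

The \emph{layers} of $X\in\K(G)$ are the objects $L_bX=(\Delta^{[b]}X)(\emptyset)\in\D(G\times\SG_b)$. They vanish for large $b$, and $X$ has \emph{degree $\le a$} if they vanish for $b>a$. Filtering by degree of generation gives objects $X_{\le b}$ with $X_{\le b}/X_{\le b-1}=M(L_bX)$. If $X$ has degree $\le|A|$, then $\Delta^AX$ is constant with value $L_{|A|}X$.

For a layout $C$, we have a tensor functor $\Sigma^C\colon\K(E)\to\K(E\times E_C)$. In the other direction we have an exact functor $I_C$, given by
\[ (I_CZ)_n=\Ind_{E_C\times\SG_{n-|C|}}^{\SG_n}Z_{n-|C|}. \]
It preserves induced objects and satisfies
\begin{equation}\label{eq:proj}
I_C(\Sigma^CX\otimes Z)\cong X\otimes I_CZ.
\end{equation}

Although induced objects need not be dualizable, they have two useful properties of dualizable objects.

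\begin{lem}\label{lem:induced}
Let $U\in\K(G)$ be induced.
\begin{enumerate}
\item If $W\in\D(G\times\SG_n)$ and $\supp W\subseteq\supp U_n$, then $M(W)\in\gen U$. In particular, $\gen U$ contains every induced object whose support lies in $\supp U$.
\item If $\J$ is an ideal and $Y\in\gen{\J,U}$, then $Y\in\gen{\J,Y\otimes U}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we have $W\in\gen{U_n}$ by Theorem~\ref{thm:finite}. By \eqref{eq:tensor}, $M(U_n\otimes W')$ is a summand of $U\otimes M(W')$ for every $W'\in\D(G\times\SG_n)$.

For (2), write $U=\bigoplus M(W_j)$ and put $U'=\bigoplus M(W_j^\vee\otimes W_j)\in\gen U$. Evaluation gives a map $U'\to k$. It becomes a split epimorphism after tensoring with $M(W_j)$, as one sees on the summand $M(W_j\otimes W_j^\vee\otimes W_j)$. Hence the map $\xi\colon k\to\cone(U'\to k)$ satisfies $\xi\otimes U=0$. In $\K(G)/\J$, the objects on which some tensor power of $\xi$ vanishes form an ideal \cite[Proposition 2.12]{Bal10}. So $\xi^{\otimes m}\otimes Y=0$ there for some $m$. Then $Y$ is a summand of $Y\otimes\fib(\xi^{\otimes m})$ in the quotient, and $\fib(\xi^{\otimes m})\in\gen{U'}$.
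\end{proof}

\subsection{Constellations as points}\label{sec:points}

Let $K$ be a field with prime field $k$. Modulo nilpotents, $H^*(E,k)$ is the symmetric algebra on $E^\vee$. So an element $\alpha\in E\otimes K=\Hom(E^\vee,K)$ determines a homogeneous prime, generated by the homogeneous classes that vanish at $\alpha$.

A finite constellation $F=(V_i)$ has the layout $\bigsqcup V_i^\vee$, whose group we call $E_F$. The inclusions $V_i\subseteq K$ give an element $\alpha_F\in E_F\otimes K$. The \emph{point of $F$} is the image of $\alpha_F$ under $E_F\to\SG_{|F|}$. In the same way, a pair $(\alpha,F)$ with $\alpha\in E\otimes K$ gives a point for the group $E\times\SG_{|F|}$.

Every point for $E\times\SG_n$ has this form. Indeed, by Theorem~\ref{thm:finite}(3) it comes from a homomorphism $E'\to E\times\SG_n$ and some $\beta\colon(E')^\vee\to K$. Shrinking $E'$, we may assume that $\beta$ is injective. If $E'/H_i$ are the orbits of $E'$ on $[n]$, we take $V_i=\beta((E'/H_i)^\vee)$.

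Let $q$ be a power of the characteristic, or $q=1$. A \emph{$q$-block} is a constellation of size $q$ whose members are all equal. In particular, a member of order $q$ is a $q$-block. Let $C$ be a layout and $\beta=(\beta_i)\in E_C\otimes K$. By the previous paragraph, the image of $\beta$ in $\V_{|C|}$ is the point of the constellation $F_\beta$ that has $|\ker\beta_i|$ copies of $\operatorname{im}\beta_i$ for each $i$. This is a disjoint union of blocks, one for each group in $C$, and every such union occurs. Moreover,
\begin{equation}\label{eq:shiftsupp}
\Sigma^CX\text{ vanishes at }((\alpha,\beta),F)\iff X\text{ vanishes at }(\alpha,F_\beta\sqcup F).
\end{equation}

\begin{lem}\label{lem:mackey}
Fix a point $(\alpha,F)$.
\begin{enumerate}
\item Consider a sum $\bigoplus_AW(A)$ over an $E_F$-stable family of subsets of the layout of $F$. It is nonzero at $(\alpha,F)$ if and only if $W$ is nonzero at $(\alpha,F')$ for some $F'\subseteq F$ whose layout belongs to the family. This applies in particular to $M(W)$.
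\item The object $W''_n$ of \eqref{eq:tensor} is nonzero at $(\alpha,F)$ if and only if $F=F'\cup F''$, with $W$ nonzero at $(\alpha,F')$ and $W'$ nonzero at $(\alpha,F'')$.
\item The object $I_CZ$ is nonzero at $(\alpha,F)$ if and only if $F=F_\beta\sqcup F'$, with $Z$ nonzero at $((\alpha,\beta),F')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E'\subseteq E_F$ be the smallest subgroup with $\alpha_F\in E'\otimes K$. It has the same orbits on the layout as $E_F$, because each $V_i\to K$ is injective. So the $E'$-stable subsets are the layouts of subconstellations.

Each of the three objects is a direct sum indexed by an $E'$-set. The indices are subsets, pairs of subsets, or embeddings of $C$ up to $E_C$. An index not fixed by $E'$ contributes an object induced from $E\times H$ with $H\subsetneq E'$, which vanishes at $(\alpha,\alpha_F)$. The fixed indices give the stated conditions. In (3), a fixed index is an embedded copy of $C$ on which $E'$ acts through $E_C$, and $\beta$ is the image of $\alpha_F$.
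\end{proof}

\section{The top layer of a tail}\label{sec:top}

In this section $k$ is $\Q$ or $\F_p$. We show that the top layer of $X$ survives in $\gen X$ after enough blocks are adjoined. We first lift cohomology classes from the top layer to a shift of $X$, and then convert these classes into objects.

\subsection{Lifting classes by interpolation}

Let $V$ be a layout consisting of one group, and put $R=H^*(V,k)$. Write $mV$ for the disjoint union of $m$ copies of $V$. Let $e_V\in R$ be the product of the Bocksteins of all nonzero characters of $V$. This class restricts to zero on every proper subgroup, and it is nonzero at every injective $\beta\colon V^\vee\to K$.

Fix $Y\in\K(G)$ and put $H=H^*(G,Y(\emptyset))$. By the K\"unneth formula, there are $R^{\otimes m}$-linear maps
\[ H\otimes R^{\otimes m}\longrightarrow H^*(G\times V^m,Y(mV)). \]
Let $J_m$ be the kernel. Call a homogeneous class $b\in H$ \emph{expendable} if $b\otimes\theta\in J_m$ for some $m$ and some nonzero homogeneous $\theta\in R^{\otimes m}$. Finitely many expendable classes admit a common $\theta$, the tensor product of the individual ones. So the expendable classes are the homogeneous elements of a graded subspace $H'\subseteq H$.

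\begin{lem}\label{lem:interp}
We have $J_1\subseteq H'\otimes R$.
\end{lem}

\begin{proof}
Write $R$ as the tensor product of an exterior algebra and a polynomial ring, and let $u$ be the top exterior class. If $p=2$ or $V$ is trivial, then $u=1$. Suppose that the image of $J_1$ in $(H/H')\otimes R$ is nonzero. Being a graded submodule, it contains a nonzero homogeneous element killed by all exterior generators. So $J_1$ contains a homogeneous element
\[ c\equiv\sum_{j=1}^sb_j\otimes uf_j\pmod{H'\otimes R}, \]
where $b_1\notin H'$ and $f_1,\dots,f_s$ are linearly independent homogeneous polynomials.

Let a superscript $(i)$ denote the inclusion of the $i$th factor of $R^{\otimes s}$. Each $c^{(i)}$ lies in $J_s$. Multiply $c^{(i)}$ by $\prod_{i'\ne i}u^{(i')}$ and apply Cramer's rule. This gives
\[ b_1\otimes\theta_1\in J_s+H'\otimes R^{\otimes s},\qquad \theta_1=u^{(1)}\cdots u^{(s)}\det\big(f_j^{(i)}\big). \]
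The class $\theta_1$ is nonzero because the $f_j$ are independent. Let $\theta_2$ be a common $\theta$ for the finitely many expendable classes that occur in this relation. Then $b_1\otimes\theta_1\otimes\theta_2$ lies in some $J_m$, which contradicts $b_1\notin H'$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $c\in H^*(G\times V,\Delta^VY(\emptyset))$ be homogeneous. There are $t,m\ge0$ and a nonzero homogeneous $\theta\in R^{\otimes m}$ such that the image of $e_V^tc\otimes\theta$ in
\[ H^*(G\times V\times V^m,\Delta^VY(mV)) \]
lifts to $H^*(G\times V\times V^m,Y(V\sqcup mV))$. If $V$ is trivial, we may take $m=1$.
\end{lem}

\begin{proof}
By \eqref{eq:shift}, the fiber of $Y(V)/Y(\emptyset)\to\Delta^VY(\emptyset)$ is built from objects induced from subgroups $G\times V'$ with $V'\subsetneq V$. A power of $e_V$ kills its cohomology. Hence some $e_V^tc$ lifts to a class $c'$ in the cohomology of $Y(V)/Y(\emptyset)$.

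The boundary $\partial c'$ lies in $J_1\subseteq H'\otimes R$. Choose a common $\theta$ for its coefficients in $H'$. Then the image of $c'\otimes\theta$ in the cohomology of $Y(V\sqcup mV)/Y(mV)$ has zero boundary in $H^*(G\times V^m,Y(mV))\otimes R$, so it lifts. If $V$ is trivial, then $\partial c'\in J_1\subseteq H$, and $m=1$, $\theta=1$ work.
\end{proof}

\subsection{From a class to a constant object}

The class $\theta$ usually vanishes at the points of interest, and it may be nilpotent. The next proposition shows that this does no harm. As in \cite{BIK11}, we pass from $E$ to a graded polynomial ring.

\begin{prop}\label{prop:const}
Let $X\in\K(E)$ and $W\in\D(E)$. Suppose that a class $c\in H^d(E,W)$, viewed as a map of constant objects $k\to W[d]$, factors through $X$. Then the thick subcategory generated by $X$ contains every constant object whose support lies in the support of the cyclic module $H^*(E,k)\,c$.
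\end{prop}

\begin{proof}
If $E$ is trivial and $c\neq0$, then $k$ is a summand of $X$. So let $k=\F_p$, and let $E$ have rank $r\ge1$. We use the natural dg enhancements, and write $\Loc$ for a generated localizing subcategory.

Put $\A=\RHom_E(k,k)$. Since $E$ is a $p$-group, $\K(E)$ is generated by objects with trivial $E$-action. For two such objects, the mapping complex in $\K(E)$ is the mapping complex in $\K(1)$ tensored with $\A$, because the latter complex is bounded below. Hence the ind-completion of $\K(E)$ is the category of $\A$-modules in the ind-completion of $\K(1)$. In particular, every $\A$-bimodule $\mathsf B$ acts on it by $\mathsf B\otimes_\A-$, compatibly with the action on constant objects. If $\mathsf B\in\Loc(\A)$ as a bimodule, then $\mathsf B\otimes_\A X\in\Loc(X)$.

Write $\A$ as the tensor product of the algebras of the $r$ cyclic factors. Choosing a generating cocycle of degree $2$ in each gives a dg algebra map $\Pi=k[x_1,\dots,x_r]\to\A$. The ring $H^*(\A)$ is finite and free over $\Pi$, and the two rings have the same homogeneous spectrum. The bimodules $\A\otimes_\Pi\A$ and $\A$ are modules over $\A\otimes\A^{\mathrm{op}}\simeq\RHom_{E\times E}(k,k)$. Both have finitely generated cohomology whose support is the diagonal. By Theorem~\ref{thm:BIK},
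\begin{equation}\label{eq:diag}
\A\otimes_\Pi\A\in\Loc(\A).
\end{equation}

Regard $W$ as an $\A$-module, and let $\mathfrak p$ be a homogeneous prime at which $c$ has nonzero localization. Let $z_1,\dots,z_h$ be a homogeneous regular system of parameters of the graded localization $\Pi_{\mathfrak p}$. For a dg module $W'$, the kernel of $H^*(W')\to H^*(\cone(z^m\colon W'\to W'))$ is $z^mH^*(W')$. Applying Krull's intersection theorem $h$ times, we find a quotient
\[ Q=\Pi_{\mathfrak p}/(z_1^{m_1},\dots,z_h^{m_h}) \]
such that $c$ has nonzero image in $H^*(Q\otimes_\Pi W)$.

Let $\kappa$ be the graded residue field of $Q$. There is a graded ring section $\sigma\colon\kappa\to Q$. This is clear if $\mathfrak p$ contains every $x_i$. Otherwise $Q=Q_0[x_i^{\pm1}]$ for some $i$, and we use a coefficient field of the Artin local ring $Q_0$. Let ${}^\sigma Q$ be the $\Pi$-bimodule $Q$ whose right action is the usual one and whose left action is through $\Pi\to\kappa\xrightarrow{\sigma}Q$. The powers of the maximal ideal filter ${}^\sigma Q$ by shifts of $\kappa$, on which the two actions agree. Hence ${}^\sigma Q\in\Loc(\Pi)$ as a bimodule. By \eqref{eq:diag},
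\[ \mathsf B=\A\otimes_\Pi{}^\sigma Q\otimes_\Pi\A\in\Loc(\A). \]

The map $\mathsf B\otimes_\A c$ factors through $\mathsf B\otimes_\A X\in\Loc(X)$. On the other hand, it is obtained by applying $\A\otimes_\Pi-$ to the map of dg $\kappa$-modules
\[ {}^\sigma Q\otimes_\Pi\A\longrightarrow{}^\sigma Q\otimes_\Pi W[d]. \]
This map is nonzero on cohomology, and $\kappa$ is a graded field, so the identity of $\kappa$ factors through it. Therefore the constant object $\A\otimes_\Pi\kappa$ is a retract of $\mathsf B\otimes_\A X$. Its support is $\{\mathfrak p\}$.

Letting $\mathfrak p$ vary, Theorem~\ref{thm:BIK} shows that the constant objects in the statement lie in $\Loc(X)$. They and $X$ are compact in the ind-completion, so they lie in the thick subcategory generated by $X$ \cite[Lemma 2.2]{Nee92}.
\end{proof}

\subsection{Absence of cancellation}

\begin{prop}\label{prop:top}
Let $X\in\K(E)$ have degree $\le b$. There are an integer $N$ and an induced object $U\in\gen X$ with the following property. Suppose that $L_bX$ is nonzero at $(\alpha,F')$, that $F'\subseteq F$, and that $F$ contains $N$ disjoint $q$-blocks for every order $q$ occurring in $F'$. Then $U$, and hence $X$, is nonzero at $(\alpha,F)$.

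If $k=\Q$ or $p>b$, we may take $N=2b$.
\end{prop}

\begin{proof}
Put $L=L_bX$. Let $A=V_1\sqcup\dots\sqcup V_s$ be a layout of size $b$, and let $c\in H^*(E\times E_A,L)$ be homogeneous. We lift $c$ one group at a time. Put $A_i=V_{i+1}\sqcup\dots\sqcup V_s$, $C_0=\emptyset$ and $c_0=c$. Given a class $c_{i-1}$ in the cohomology of $\Delta^{A_{i-1}}X(C_{i-1})$, apply Lemma~\ref{lem:lift} to $Y=\Sigma^{C_{i-1}}\Delta^{A_i}X$ and $V=V_i$. This gives a layout $C_i=C_{i-1}\sqcup V_i\sqcup m_iV_i$ and a class $c_i$ in the cohomology of $\Delta^{A_i}X(C_i)$.

Let $D=\bigsqcup m_iV_i$. The last class $c_s$ is a map from a shift of $k$ to $\Sigma^{A\sqcup D}X$. Its composite with the projection to the constant object $\Sigma^D\Delta^AX=L$ is
\[ \tilde c=e_{V_1}^{t_1}\cdots e_{V_s}^{t_s}\,c\otimes\theta,\qquad 0\ne\theta\in H^*(E_D,k). \]
Choose $W\in\D(E\times E_A\times E_D)$ with the same support as the cyclic module generated by $\tilde c$. By Proposition~\ref{prop:const}, the constant object $W$ lies in the thick subcategory generated by $\Sigma^{A\sqcup D}X$. By \eqref{eq:proj}, $I_{A\sqcup D}W\in\gen X$.

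Let $U$ be the sum of these objects, as $A$ runs over the finitely many layouts of size $b$ and $c$ runs over finite sets of module generators. Let $N$ be $b$ plus the largest number of groups in any of the layouts $D$. If $k=\Q$ or $p>b$, all the $V_i$ are trivial, and so $N=2b$.

Now take $(\alpha,F')$ and $F$ as in the statement, and let $A$ be the layout of $F'$. Some generator $c$ has nonzero localization at $(\alpha,\alpha_{F'})$, and the classes $e_{V_i}$ are units there. The module $H^*(E_D,k)\theta$ has full support, because $H^*(E_D,k)$ is free over its polynomial subring. Hence $W$ is nonzero at $(\alpha,\alpha_{F'},\delta)$ for \emph{every} $\delta\in E_D\otimes K$.

It remains to find some $F_\delta$ inside $F\setminus F'$. When only one order occurs in $A$, this is possible because at most $b$ of the $N$ disjoint blocks meet $F'$. To allow for several orders, increase $N$ to $b+\max|D|$; this does not change $N$ if all the $V_i$ are trivial. We can then choose the required blocks one at a time, since fewer than $N$ members have been used at each step. By Lemma~\ref{lem:mackey}(3), $U$ is nonzero at $(\alpha,F)$.
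\end{proof}

\begin{cor}\label{cor:nocancel}
Let $X\in\K(E)$ have degree $\le a$. There is an integer $N(X)$ with the following property. Suppose that every order $q\le a$ occurring in $F$ occurs at least $N(X)$ times. Then $X$ vanishes at $(\alpha,F)$ if and only if $L_{|F'|}X$ vanishes at $(\alpha,F')$ for all $F'\subseteq F$. If $k=\Q$ or $p>a$, we may take $N(X)=2a$.
\end{cor}

\begin{proof}
Take the maximum of the integers given by Proposition~\ref{prop:top} for the objects $X_{\le b}$, $b\le a$. By Lemma~\ref{lem:mackey}, the condition on layers says that every $M(L_bX)$ vanishes at $(\alpha,F)$, and then so does $X$. Otherwise let $b$ be maximal such that $M(L_bX)$ is nonzero at this point. Then $X/X_{\le b}$ vanishes there, while $X_{\le b}$ does not, by Proposition~\ref{prop:top}.
\end{proof}

\section{Supports and ideals of tails}\label{sec:ideals}

\subsection{Stability of supports}

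\begin{prop}\label{prop:stable}
The support of every $X\in\K$ is stable.
\end{prop}

\begin{proof}
Let $X$ have degree $\le a$, with $a\ge1$. Choose integers $0=N_0<N_1<\dots<N_{a+1}$ with $N_1\ge2a$ as follows. We require $N_{j+1}\ge N(\Sigma^C(X\otimes k))$ for every prime field $k$ and every layout $C$ that has at most $N_j$ groups of each order $\le a$ and no larger groups. By the last sentence of Corollary~\ref{cor:nocancel}, this imposes finitely many conditions. We claim that $\supp X$ is $N$-stable for $N=aN_{a+1}$.

Let $F$ be a finite constellation over a field with prime field $k$. There is a $j\le a$ such that no order $\le a$ has multiplicity in the interval $(N_j,N_{j+1}]$. Let $F_0\subseteq F$ consist of the members whose order is $\le a$ and has multiplicity $\le N_j$. Every $N$-sample of $F$ contains $F_0$. Let $C$ be the layout of $F_0$, and put $Y=\Sigma^C(X\otimes k)$ and $\alpha=\alpha_{F_0}$. By \eqref{eq:shiftsupp} and Corollary~\ref{cor:nocancel}, $X$ vanishes at $F$ if and only if the layers of $Y$ vanish at $(\alpha,F')$ for all $F'\subseteq F\setminus F_0$.

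If this condition holds, then $X$ vanishes at every constellation between $F_0$ and $F$, and so at every sample. If it fails at $F'$, then $|F'|\le a$. Choose a sample containing $F'$ that keeps $N_{a+1}$ members of each heavy order $\le a$. Corollary~\ref{cor:nocancel} applies to this sample with the same $Y$, and shows that $X$ is nonzero there.
\end{proof}

\subsection{Supports determine ideals}

\begin{prop}\label{prop:member}
Let $k$ be $\Q$ or $\F_p$, and let $X,Y\in\K(E)$. If $\supp Y\subseteq\supp X$, then $Y\in\gen X$.
\end{prop}

\begin{proof}
Let $X$ and $Y$ have degree $\le a$. In this proof, $q$ ranges over the powers of $p$ that are at most $a$, and $q=1$ if $k=\Q$. Put $T_{q,n}=I_C(k)$, where $C$ consists of $n$ groups of order $q$. By Lemma~\ref{lem:mackey}, this induced object is nonzero at $(\alpha,F)$ exactly when $F$ contains $n$ disjoint $q$-blocks.

We show that every ideal $\J$ containing $X$ contains $Y$. We use induction on the number of $q$ with $T_{q,1}\notin\J$, for all $E$, $X$ and $Y$ at once. Suppose that $Y\notin\J$. By Zorn's lemma, we may enlarge $\J$ until it is maximal with this property. If $U\notin\J$ is induced, then $Y\in\gen{\J,U}$, so $Y\in\gen{\J,Y\otimes U}$ by Lemma~\ref{lem:induced}(2). Applying this twice gives
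\begin{equation}\label{eq:primelike}
U,U'\notin\J\text{ induced}\quad\Longrightarrow\quad Y\otimes U\otimes U'\notin\J.
\end{equation}

\emph{Case 1: there are $q$ and $n\ge1$ with $T_{q,n}\notin\J$ and $T_{q,n+1}\in\J$.} Let $C$ consist of $n$ groups of order $q$, and consider the ideal
\[ \J'=\{Z\in\K(E\times E_C)\mid I_C(Z\otimes Z')\in\J\text{ for all }Z'\}. \]
It suffices to test induced objects $Z'$. By \eqref{eq:proj}, $\Sigma^CX\in\J'$. We have $\Sigma^CY\notin\J'$, since $I_C\Sigma^CY=Y\otimes T_{q,n}\notin\J$.

For induced $Z'$, the object $I_C(T_{q',1}\otimes Z')$ is induced. By Lemma~\ref{lem:mackey}(3), its support lies in $\supp T_{q',1}$, and it lies in $\supp T_{q,n+1}$ when $q'=q$. By Lemma~\ref{lem:induced}(1), $\J'$ contains $T_{q,1}$, and it contains $T_{q',1}$ whenever $\J$ does. The shifts $\Sigma^CX$ and $\Sigma^CY$ have degree $\le a$ and nested supports. Induction now gives $\Sigma^CY\in\J'$, a contradiction.

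\emph{Case 2: for each $q$, either $T_{q,1}\in\J$ or no $T_{q,n}$ lies in $\J$.} Call a point \emph{live} if every induced object of $\J$ vanishes there. Every induced object outside $\J$ is nonzero at a live point. Indeed, suppose that none of the finitely many generic points of $\supp W$ is live. Then $\supp W$ lies in the support of one induced object of $\J$, and so $M(W)\in\J$ by Lemma~\ref{lem:induced}(1).

Let $Z$ have degree $\le a$, and suppose that $M(L_bZ)\notin\J$ for some $b$. We claim that $Z\notin\J$ and that $Z$ is nonzero at a live point. Take $b$ maximal, and apply Proposition~\ref{prop:top} to $Z_{\le b}$ to obtain $N$ and $U\in\gen{Z_{\le b}}$. By \eqref{eq:primelike}, the induced object
\[ M(L_bZ)\otimes\bigotimes_{q\,:\,T_{q,1}\notin\J}T_{q,N} \]
is not in $\J$, so it is nonzero at a live point $(\alpha,F)$. Since the point is live, $T_{q,1}\notin\J$ for every order $q\le a$ occurring in $F$. Therefore $U$ is nonzero at $(\alpha,F)$. It follows that $U\notin\J$, so $Z_{\le b}\notin\J$, and that $Z_{\le b}$ is nonzero at $(\alpha,F)$. The quotient $Z/Z_{\le b}$ is built from induced objects of $\J$, so the claim follows.

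Since $X\in\J$, the claim shows that every $M(L_bX)$ lies in $\J$. Hence $X$ vanishes at every live point. Since $Y\notin\J$, some $M(L_bY)$ is not in $\J$, and so $Y$ is nonzero at a live point. This contradicts $\supp Y\subseteq\supp X$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}(1) and their corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:sat}, $M$ agrees in high degrees with an object of $\K$. Apply Proposition~\ref{prop:stable}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cx}]
Let $X\in\K$ be the tail of $M$, and let $S=\supp X$ be $N$-stable. Complexity is the dimension of the support variety. So, for large $n$, $d(n)$ is the largest transcendence degree of the field generated by a constellation $F\in S$ of size $n$.

The top nonzero layer of $X\otimes\F_p$ is nonzero at the closed point, which is the constellation of zero subgroups. By Proposition~\ref{prop:top}, $S$ contains every constellation of characteristic $p$ with sufficiently many zero members. Filling up with generic members of order $p$ shows that $n/p-d(n)$ is bounded above.

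If $F$ attains $d(n)$ and its members have ranks $r_i$, then
\[ n/p-d(n)\ge\sum_i(p^{r_i-1}-r_i). \]
A summand vanishes for members of order $p$, and for members of order $4$ when $p=2$. All other summands are positive and tend to infinity with $r_i$. So the other members have bounded total size, and for large $n$ one of the orders just named is heavy in $F$. Adding generic members of that order preserves membership in $S$, since a sample remains a sample. Hence $d(n+\tilde p)\ge d(n)+\tilde p/p$, where $\tilde p=p$ for odd $p$ and $\tilde p=4$ for $p=2$. As $d(n)$ is an integer at most $n/p$, equality holds eventually.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
The objects whose support lies in $\supp X$ form an ideal, which gives one direction. Conversely, suppose that $\supp Y\subseteq\supp X$. By Proposition~\ref{prop:member}, $Y\otimes k\in\gen{X\otimes k}$ for every prime field $k$.

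Objects of $\K$ have resolutions by finitely generated projectives \cite{CEFN14}, so extension of scalars to $\Q$ tensors all morphism groups with $\Q$. By \cite[Theorem 3.6]{Bal10}, it identifies $\K/\gen{\Z/m:m\ge1}$ with a full tensor subcategory of the rational version of $\K$. This subcategory is dense, as it contains the induced objects. It follows that $Y\in\gen{X,\Z/m}$ for some $m$. By Lemma~\ref{lem:induced}(2), $Y\in\gen{X,Y\otimes\Z/m}$.

Restriction of scalars from $\F_p$ sends $(X\otimes\F_p)\otimes_{\F_p}Z$ to $X\otimes Z$, and hence sends $\gen{X\otimes\F_p}$ into $\gen X$. So $Y\otimes\Z/p\in\gen X$ for every $p$. Thus $Y\otimes\Z/m\in\gen X$, and $Y\in\gen X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FI}]
The conditions are necessary because evaluation and passage to the tail are tensor functors. If they hold, Theorem~\ref{thm:B}(1) gives $Y\in\gen{X,Z}$ for some $Z$ that vanishes above a degree $m$. Let $\Z_{>m}$ be the part of the constant module in degrees $>m$. Since $\Z_{>m}\otimes Z=0$, we have $\Z_{>m}\otimes Y\in\gen X$.

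The cone of $\Z_{>m}\otimes Y\to Y$ is filtered by the objects $Y_n$, each concentrated in degree $n$. By Theorem~\ref{thm:finite}(1), such an object lies in the ideal generated by $X_n$ concentrated in degree $n$. The latter is the tensor product of $X$ with $\Z$ concentrated in degree $n$.
\end{proof}

\section{The spectrum of $\FI$-tails}\label{sec:spectrum}

In this section $k=\Z$ unless stated otherwise.

\subsection{Infinite constellations}

\begin{lem}\label{lem:large}
Let $S$ be $N$-stable and let $\Omega$ be a constellation.
\begin{enumerate}
\item Suppose that a finite $F\subseteq\Omega$ contains every member whose order is not heavy in $\Omega$. If $F\in S$, then $\Omega\in S$.
\item There is a finite $F_1\subseteq\Omega$ such that $F\in S\iff\Omega\in S$ for all finite $F$ with $F_1\subseteq F\subseteq\Omega$. We may choose $F_1$ with all members of order $\le N$.
\end{enumerate}
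\end{lem}

\begin{proof}
In (1), every sample of $F$ is a sample of $\Omega$. For (2), let $F_1$ contain the members of non-heavy order, $N+1$ members (or all, if there are fewer) of each heavy order $\le N$, and a sample lying in $S$ if there is one. The samples of $F$ are then exactly the samples of $\Omega$ that are contained in $F$.
\end{proof}

\begin{lem}\label{lem:ultra}
For every ultrafilter $\cU$ on the set $\V$, there is a constellation $\Omega$ such that $S\in\cU\iff\Omega\in S$ for all stable $S$.
\end{lem}

\begin{proof}
Represent each $v\in\V$ by a constellation $F_v$ over a field $K_v$, and let $K$ be the ultraproduct of these fields. An ultraproduct of subgroups of order $q$ is a subgroup of $K$ of order $q$. Let the members of $\Omega$ of order $q$ be indexed by the ultraproduct of the sets of members of $F_v$ of order $q$. The $N$-samples of $\Omega$ are then the ultraproducts of $N$-samples of the $F_v$. For a sample with a given layout, membership in a closed set is expressed by finitely many polynomial equations, with integer coefficients, in bases of its members. The lemma follows from {\L}o\'s's theorem.
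\end{proof}

Given $N$ and $\Omega$, let $J$ be the set of prime powers $q\le N$ such that $\Omega$ contains only finitely many $q$-blocks. For any constellation $F$, let $\core F$ be the union of its $q$-blocks with $q\in J$. It contains all members whose order is in $J$. By construction, $\core\Omega$ is finite. For each prime power $q\le N$ outside $J$, the constellation $\Omega$ contains infinitely many disjoint $q$-blocks.

\begin{lem}\label{lem:O}
Let $S$ be $N$-stable and $\Omega\notin S$. There is a set $\cO\subseteq\V\setminus S$ such that
\begin{enumerate}
\item $\cO$ is closed under generization;
\item $\cO$ is closed under deleting a member whose order is not in $J$;
\item $\cO$ contains every finite $F$ with $\core\Omega\subseteq F\subseteq\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p\ge0$ be the characteristic of $\Omega$. Let $\Gamma$ be the layout with $N+1$ groups of order $q$ for each prime power $q\le N$ outside $J$. Let $\cO_p$ consist of the $F$ of characteristic $p$ such that $F\sqcup F_\gamma\notin S$ for some point $\gamma$ of $E_\Gamma$ over an extension field. Equivalently, this holds when $\gamma$ has algebraically independent coordinates over the field of $F$. The set $\cO_p$ is open in the fiber of characteristic $p$, as it is the image of an open set under the projection from a product with affine space.

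Let $F\in\cO_p$ and let $\gamma$ be generic. Every order outside $J$ that occurs in $F\sqcup F_\gamma$ is heavy. By Lemma~\ref{lem:large}(1), deleting members of such orders from $F\sqcup F_\gamma$ gives a constellation outside $S$. Hence $\cO_p$ is disjoint from $S$ and satisfies (2).

For (3), enlarge $F$ to a finite $F^+\subseteq\Omega$ containing all members of non-heavy order. We can find some $F_\gamma$ inside $\Omega\setminus F^+$. By Lemma~\ref{lem:large}(1), $F^+\sqcup F_\gamma\notin S$. So $F^+\in\cO_p$, and $F\in\cO_p$ by (2).

Finally, the closure of the characteristic zero point of $\V_n$ consists of the constellations of zero subgroups. Let $\cO$ be obtained by adjoining this point whenever its counterpart in characteristic $p$ lies in $\cO_p$. Then (1) holds and the other properties are preserved.
\end{proof}

\subsection{Tails with prescribed support}

We will remove unwanted points from a support by attaching layers. The next lemma is a variant of Thomason's trick of extending an object after adding a shifted copy of it; compare \cite{Nee92}.

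\begin{lem}\label{lem:kill}
Let $W\in\D(G)$. Let $\cO$ be closed under generization, and let $\cZ$ be a closed set containing $\cO\cap\supp W$. There are a nonempty finite sum $W'$ of shifts of $W$, an object $L$ supported in $\cZ$, and a map $L\to W'$ whose cone vanishes on $\cO$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the ideal of objects vanishing on $\cO$, and let $\zeta_1,\dots,\zeta_t$ be homogeneous classes defining $\cZ$. Each component of $\supp W$ either lies in $\cZ$ or misses $\cO$. Hence $W\in\gen{\mathcal N,\cone\zeta_i}$, and so $\zeta_i$ acts nilpotently on $W$ in $\D(G)/\mathcal N$. For large $m$, the object $L_0=W\otimes\bigotimes_i\cone(\zeta_i^m)$ is therefore isomorphic in the quotient to a sum $W'$ of shifts of $W$.

Represent the isomorphism by maps $L_0\leftarrow L_1\to W'$ with cones in $\mathcal N$. Let $T$ be the cone of the first map, and put $L=L_0\otimes\fib(\Z\to T\otimes T^\vee)$. This object is supported in $\cZ$, and $L\to L_0$ has cone in $\mathcal N$. The composite $L\to L_0\to T$ is zero, because $T\to T\otimes T\otimes T^\vee$ is split injective. So $L\to L_0$ lifts to $L_1$, and we compose with $L_1\to W'$.
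\end{proof}

\begin{prop}\label{prop:sep}
Let $S$ be stable, $\Omega\notin S$ and $\Omega'\in S$. There is an $X\in\K$ with $\Omega\notin\supp X$ and $\Omega'\in\supp X$.
\end{prop}

\begin{proof}
Let $S$ be $N$-stable, and take $J$ and $\cO$ for $\Omega$ as above. By Lemma~\ref{lem:large}(2), we can choose a finite $F_0\subseteq\Omega'$ that lies in $S$, has only members of order $\le N$, and contains every member whose order is $\le N$ and occurs finitely often in $\Omega'$. Put $b=|F_0|$.

Let $\cZ$ be the set of constellations that are the union of a specialization of $F_0$ and some $q$-blocks with $q\in J$. It is closed by Lemma~\ref{lem:mackey}(2). By Lemma~\ref{lem:mackey}(3), a specialization of $F_0$ has the form $F_\beta$ for a point $\beta$ of $E_{F_0}$. So constellations in $\cZ$ have only members of order $\le N$. We use the following observation.

\smallskip
$(*)$ \emph{Suppose that the layers of $X\in\K$ are supported in $\cZ$. If $F\notin\cZ$, and $X$ vanishes at all $F'$ with $\core F\subseteq F'\subsetneq F$, then $X$ vanishes at $F$.}
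\smallskip

To see this, let $k$ be the prime field of $F$ and $C$ the layout of $\core F$. Put $Y=\Sigma^C(X\otimes k)$, $\alpha=\alpha_{\core F}$ and $F^\circ=F\setminus\core F$. Then $Y$ vanishes at $(\alpha,F')$ for all $F'\subsetneq F^\circ$. By induction on $|F'|$ and Lemma~\ref{lem:mackey}(1), so do its layers. Suppose that a layer of $Y$ is nonzero at $(\alpha,F^\circ)$. By \eqref{eq:shift} and Lemma~\ref{lem:mackey}(1), a layer of $X$ is then nonzero at a constellation between $F^\circ$ and $F$. Taking the union with $\core F$ gives $F\in\cZ$, which is false. So the layers of $Y$ vanish at all subconstellations of $F^\circ$, and $(*)$ follows.

For each $n\ge b$, we construct an object $X^{(n)}$ of degree $\le n$ whose layers are supported in $\cZ$, which is nonzero at $F_0$, and which vanishes at all points of $\cO$ of size $\le n$. Start with $X^{(b)}=M(W)$, where $\supp W$ is the closure of the point of $F_0$. This closure lies in $S$, so it misses $\cO$.

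Suppose that $X=X^{(n-1)}$ has been constructed. By $(*)$ and Lemma~\ref{lem:O}(2), we have $\cO\cap\supp X_n\subseteq\cZ$. Lemma~\ref{lem:kill} gives a sum $X'$ of shifts of $X$ and a map $L\to X'_n$, with $L$ supported in $\cZ$, whose cone vanishes on $\cO$. Put
\[ X^{(n)}=\cone\big(M(L)\to X'\big). \]
This object agrees with $X'$ in degrees below $n$, and its only new layer is $L[1]$. So it has the required properties.

Now let $X=X^{(n)}$ for $n=b+|\core\Omega|$. Let $F$ be finite with $\core\Omega\subseteq F\subseteq\Omega$, so that $\core F=\core\Omega$. If $|F|\le n$, then $X$ vanishes at $F$ because $F\in\cO$. If $|F|>n$, then $F\notin\cZ$, and $X$ vanishes at $F$ by $(*)$ and induction on $|F|$. By Proposition~\ref{prop:stable} and Lemma~\ref{lem:large}(2), $\Omega\notin\supp X$.

Let $\supp X$ be $N'$-stable. Let $F_1$ be the union of $F_0$ with all members of $\Omega'$ whose order is not heavy with respect to $N'$. The members of $F_1\setminus F_0$ have order $>N$. Write $A_0\subseteq A_1$ for the layouts of $F_0\subseteq F_1$. The cone of $X(A_0)\to X(A_1)$ is filtered by sums of layers over subsets of $A_1$ not contained in $A_0$. It vanishes at $F_1$ by Lemma~\ref{lem:mackey}(1), since no constellation in $\cZ$ has a member of order $>N$. Hence $X$ is nonzero at $F_1$, and $\Omega'\in\supp X$ by Lemma~\ref{lem:large}(1).
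\end{proof}

\subsection{Proofs of Theorems \ref{thm:B}(2) and \ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Supports are stable by Proposition~\ref{prop:stable}. Conversely, let $S$ be stable. By Lemma~\ref{lem:ultra} and Proposition~\ref{prop:sep}, for any ultrafilters $\cU\not\ni S$ and $\cU'\ni S$ on $\V$, there is an object whose support belongs to $\cU'$ and not to $\cU$.

Fix $\cU$. The ultrafilters containing $S$ form a compact space, so a finite direct sum $X_\cU$ of these objects satisfies $S\subseteq\supp X_\cU$ and $\supp X_\cU\notin\cU$. The ultrafilters not containing $S$ also form a compact space. Hence a finite tensor product of the objects $X_\cU$ has support exactly $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For finite $F$, the subcategory $\mathcal P_F$ is a prime ideal by Theorem~\ref{thm:finite}. By Lemma~\ref{lem:large}(2), on any finite list of objects $\mathcal P_\Omega$ agrees with $\mathcal P_F$ for a suitable finite $F\subseteq\Omega$. So $\mathcal P_\Omega$ is also a prime ideal.

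Let $\mathcal P$ be any prime ideal. Consider the supports of the objects outside $\mathcal P$, together with the complements of the supports of the objects in $\mathcal P$. By Theorem~\ref{thm:B}(1), these sets have the finite intersection property, so they belong to an ultrafilter. Lemma~\ref{lem:ultra} gives an $\Omega$ with $\mathcal P=\mathcal P_\Omega$. The statement about the topology follows from Theorem~\ref{thm:B}(2), since the sets $\{\mathcal P\mid X\notin\mathcal P\}$ are by definition a basis of closed sets.

Suppose that $\mathcal P_\Omega=\mathcal P_{\Omega'}$, and let $F\subseteq\Omega$ be finite. Choose $W$ whose support is the closure of the point of $F$. Then $\supp M(W)$ contains $\Omega$, and hence $\Omega'$. By Lemma~\ref{lem:mackey}, $\Omega'$ contains a specialization of $F$.

Conversely, assume the condition on specializations. Suppose that an $N$-stable set $S$ contains $\Omega'$ but not $\Omega$. Containing a given number of disjoint $q$-blocks is a closed condition, so $\Omega$ and $\Omega'$ define the same set $J$. By Lemma~\ref{lem:mackey}, containing a subconstellation of given size that is a union of $q$-blocks with $q\in J$ is also a closed condition. So the size of the core cannot decrease under specialization, and $|\core\Omega|=|\core\Omega'|$.

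Choose a finite $F'\in S$ with $\core\Omega'\subseteq F'\subseteq\Omega'$, and a specialization $F\subseteq\Omega$ of it. Then $F\in S$, and $|\core F|\ge|\core\Omega|$ forces $\core\Omega\subseteq F$. This contradicts Lemma~\ref{lem:O}(3). By symmetry, $\Omega$ and $\Omega'$ lie in the same stable sets, so $\mathcal P_\Omega=\mathcal P_{\Omega'}$.
\end{proof}

\end{document}
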